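\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cost}{\mathsf{cost}}
\newcommand{\di}{\mathsf{d}}
\newcommand{\xs}{\mathsf{S}}
\newcommand{\xl}{\mathsf{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{Flip-sort on random permutations:\\ bandwidth, cost, and limit shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Flip-sort, or pop-stack sorting, repeatedly reverses all maximal decreasing strings of a permutation. Asinowski, Banderier, and Hackl proved that $m$ iterations leave a permutation of size $n$ with bandwidth at most $n-1-m$, and asked what the iterates of a random permutation look like. We show that almost every permutation attains their bound, for all $m$ at once, up to an error $O(n^{4/5}\log^{10}n)$. We also find the limit shape of the iterates, with the same error. In particular, a random permutation needs $(1-o(1))n$ iterations to be sorted. This proves a conjecture of Defant; the best previous lower bound was $(3/5-o(1))n$.
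\end{abstract}

\section{Introduction and definitions}

\subsection{Flip-sort and the bandwidth theorem}

Two basic questions about a sorting algorithm are how long it takes on its worst input, and how long it takes on a random one. For flip-sort, which comes from the pop-stacks of Avis and Newborn~\cite{AN}, the first question was answered in 1982. This article answers the second one to leading order.

Let $\pi=a_1a_2\ldots a_n$ be a permutation. The \emph{gap} $g$ lies between the positions $g$ and $g+1$, and it is a \emph{descent} if $a_g>a_{g+1}$. The maximal increasing strings of $\pi$ are its \emph{runs}, and the maximal decreasing strings are its \emph{falls}. The \emph{flip} $T$ reverses every fall. For example, $4175263$ has the falls $41|752|63$, so $T(4175263)=1425736$. We write $\cost(\pi)$ for the least $m$ such that $T^m(\pi)$ is the identity, and $\di(\pi)=\max_i|a_i-i|$ for the \emph{bandwidth} of $\pi$.

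Ungar~\cite{Ungar} showed that $\cost(\pi)\le n-1$; see~\cite{AV} for another proof. Asinowski, Banderier, and Hackl~\cite[Section~4.2]{ABH} strengthened this to
\begin{equation}\label{eq:ABH}
\di(T^m(\pi))\le n-1-m\qquad(0\le m\le n-1).
\end{equation}
They showed that special permutations attain~\eqref{eq:ABH}. For random $\pi$, their simulations show the diagram of $T^m(\pi)$ gathering along two curves. They left open both the description of this shape and the average-case analysis of the algorithm.

\subsection{Earlier work on the average case}

The following was known for a uniformly random permutation $\pi$ of size $n$.
\begin{itemize}
\item Defant~\cite[Conjecture~4.3]{Defant} conjectured that $\EE\,\cost(\pi)\sim n$. After the first flip no entry moves by more than two places at a time, which gives the lower bound $(1/2-o(1))n$.
\item Lichev~\cite{Lichev} proved that $\cost(\pi)\ge 0.503\,n$ with probability tending to $1$.
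\item Bauer and Copenhaver~\cite{BC} raised the lower bound to $(3/5-o(1))n$.
\item Defant~\cite{DefantPermutons} found limit shapes for procedures such as bubble sort and odd--even sort. In those procedures the comparisons are fixed in advance, which is not the case for flip-sort.
\end{itemize}

\subsection{Summary of the results}

An event holds \emph{with overwhelming probability} (w.o.p.) if its probability is $1-O(n^{-c})$ for every fixed $c$. Let $N_m(g,k)$ be the number of entries $\le k$ in the first $g$ positions of $T^m(\pi)$, and put
\[
\Phi_\sigma(u,v)=\min\bigl\{u,\ v,\ uv+\sigma\min(v,1-v)\bigr\}.
\]

\begin{theorem}\label{thm:main}
Let $\pi$ be a uniformly random permutation of size $n$, and let $E=Cn^{4/5}\log^{10}n$, where $C$ is a suitable absolute constant. W.o.p., the following hold for all $0\le m\le n-1$ and $0\le g,k\le n$.
\begin{enumerate}
\item $n-1-m-E\le \di(T^m(\pi))\le n-1-m$.
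\item $n-1-E\le\cost(\pi)\le n-1$.
\item $|N_m(g,k)-n\,\Phi_{m/n}(g/n,k/n)|\le E$.
\end{enumerate}
In particular, $\EE\,\cost(\pi)=n-O(n^{4/5}\log^{10}n)$, so Defant's conjecture is true.
\end{theorem}

The difficulty is that an entry gains one place each time it jumps over the middle of a fall of size $3$. Such falls can recur for a long time, and in some permutations an entry makes linearly many of these jumps~\cite{BC}. We have to show that they become rare when the input is random.

In Section~\ref{sec:jams} we study \textbf{jams}, which are pairs of adjacent entries below a threshold $\theta<1/2$. A jam can travel only a short distance, and this limits the ways in which other entries can pass it. In Section~\ref{sec:vanish} we deduce that an interval without jams \textbf{grows}, and that fluctuations of the input keep producing such intervals. Hence all jams disappear. In Section~\ref{sec:average} a \textbf{parity} argument turns this into a bound on the speed of the entries, and Theorem~\ref{thm:main} follows. There we also show that $n-\EE\,\cost(\pi)$ is at least of order $\sqrt n$.

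Several ingredients have precedents. The projection onto small and large entries is used in~\cite{Ungar,ABH,AV}. The back-and-forth motion of a pair of adjacent entries of the same kind appears in~\cite{Lichev}, and runs of odd size play a role in~\cite[Section~4.3]{ABH}. Following such pairs by means of a height function is standard for the cellular automaton $\xl\xs\to\xs\xl$ (rule 184); see~\cite{BF}.

\section{Jams and their trajectories}\label{sec:jams}

\subsection{Definitions and notation}

Throughout, $n$ is sufficiently large, $\lambda=\lceil\log^2n\rceil$, and all implied constants are absolute. Intervals of positions or of gaps are intervals of integers.

Let $x_1,\dots,x_n$ be independent and uniform in $(0,1)$, and let $\pi$ be the permutation with the same relative order. To avoid boundaries, we extend these numbers to an $n$-periodic sequence $x=(x_i)_{i\in\mathbb Z}$ and apply $T$ to it. Equal values always stay a multiple of $n$ apart, so they never become neighbours. The \emph{mirror image} $(1-x_{1-i})_{i\in\mathbb Z}$ has the same distribution as $x$, and taking it commutes with $T$.

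The following facts are known (see~\cite{Lichev,BC}).

\begin{observation}\label{obs:basic}
Let $w$ be a finite or periodic sequence.
\begin{enumerate}[(a)]
\item An entry that is to the left of a larger entry in $w$ is still to its left in $T(w)$.
\item If $g$ is a descent of $T(w)$, then $g$ is not a descent of $w$, but $g-1$ or $g+1$ is.
\item The falls of $T(w)$ have size at most $3$.
\end{enumerate}
\end{observation}

\begin{proof}
Part (a) is clear, and a gap inside a fall becomes an ascent. If none of $g-1,g,g+1$ is a descent of $w$, the entries at $g$ and $g+1$ do not move. This proves (b). For (c), apply (b) to the middle one of three consecutive descents.
\end{proof}

We start the clock after the first flip: the sequence \emph{at time} $t\ge0$ is $T^{t+1}(x)$. The \emph{origin} of an entry is its position at time $0$. From then on, an entry moves by at most two places in each step. A descent is crossed by exactly two entries: the first entry of its fall goes right, and the last one goes left. Other gaps are not crossed.

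For an interval $I$ of positions and an interval $V\subseteq[0,1]$, let $Q(I,V)$ be the number of entries with origin in $I$ and value in $V$.

\begin{definition}[Regular sequences]
The sequence $x$ is \emph{regular} if the following hold.
\begin{enumerate}[(R1)]
\item Every fall of $x$ has size at most $\lambda$.
\item If $|I|\le n$ and $\mu=|I|\,|V|$, then $|Q(I,V)-\mu|\le\sqrt{\lambda\mu}+3\lambda$.
\item Let $\alpha,\beta\in[1/5,1/2]$, and let $M\ge\lambda^2$ be an integer with $\lambda M^2\le n$. Then every interval of $\lambda M^2$ positions contains an interval $I$ with
$|Q(I,[0,\alpha))-Q(I,(1-\beta,1])|\ge M/2$.
\end{enumerate}
\end{definition}

Regularity is invariant under shifts and under the mirror image. Condition (R2) gives $Q\le2\mu+4\lambda$ in all cases, and $\mu/2\le Q\le2\mu$ when $\mu\ge100\lambda$.

\begin{proposition}\label{prop:regular}
W.o.p., $x$ is regular.
\end{proposition}

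\begin{proof}
Condition (R1) fails with probability at most $n/\lambda!$. When it holds, the first flip changes each count $Q(I,V)$ by at most $2\lambda$, because only the falls at the two ends of $I$ matter. So we may count in $x$ itself.

If the endpoints of $V$ are multiples of $1/n$, Bernstein's inequality shows that a deviation above $(\sqrt{\lambda\mu}+\lambda)/4$ has probability $e^{-\Omega(\lambda)}$. Up to periodicity there are polynomially many such pairs $(I,V)$. Rounding a general $V$ inwards or outwards changes $\mu$ by at most $2$. This gives (R2).

For (R3), round $\alpha$ and $\beta$ to multiples of $1/n$, which changes the counts by $O(\lambda)$. Cut the interval into $\lambda$ pieces of length $M^2$. On each piece, the difference of the two counts is a sum of $M^2$ independent, identically distributed variables in $\{-1,0,1\}$, with variance bounded away from $0$. By the Berry--Esseen theorem, its absolute value is at least $M$ with probability bounded away from $0$. So all pieces fail with probability $e^{-\Omega(\lambda)}$, and a union bound finishes the proof.
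\end{proof}

\begin{observation}\label{obs:local}
Assume (R1), and run flip-sort on the finite word $(x_i)_{i\in U}$, where $U$ is an interval. At time $t$, the result agrees with the periodic process at all positions whose distance from $\mathbb Z\setminus U$ exceeds $\lambda+2t$.
\end{observation}

\begin{proof}
For $t=0$ this follows from (R1). Later, the fall containing a position $i$ is determined by the entries at $i-2,\dots,i+2$.
\end{proof}

\begin{definition}[Jams]
At \emph{level} $\theta$, an entry is \emph{small} ($\xs$) if it is less than $\theta$, and \emph{large} ($\xl$) otherwise. A \emph{$\theta$-jam} is a gap between two small entries. An interval of gaps is \emph{$\theta$-clear from time $t$} if it contains no $\theta$-jam at any time $\ge t$. The mirror notions, for gaps between two entries greater than $1-\theta$, are \emph{$\theta$-cojam} and \emph{$\theta$-coclear}.
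\end{definition}

\subsection{The motion of a single jam}

From here to the end of Section~\ref{sec:gain}, all arguments are deterministic. We fix a regular $x$ and a number $0<\delta\le1/4$, we put
\[
K=\lceil\lambda^2\delta^{-2}\rceil,
\]
and we assume that $2K\le n$. \emph{All levels considered are at most $1/2-\delta$.}

Fix a level $\theta$. The \emph{flux} $F_\theta(g,t)$ is the net number of small entries that cross the gap $g$ to the left between the times $0$ and $t$. In one step it grows by $1$ if $g$ lies in a fall that starts with $\xl$ and ends with $\xs$, and otherwise it does not change. By Observation~\ref{obs:basic}(b), the \emph{lag} $J_\theta(g,t)=t-2F_\theta(g,t)$ satisfies
\begin{equation}\label{eq:lag}
J_\theta(g,t)\ge-1,\qquad\text{and}\qquad J_\theta(g,t)\ge0\ \text{ if $g$ is a descent at time $t$.}
\end{equation}
Define $h(0)=0$, and let $h(g)-h(g-1)$ be $-1$ or $+1$ according as the entry with origin $g$ is small or large. The \emph{height} is $H(g,t)=h(g)+J_\theta(g,t)$. By conservation of small entries, $H(g,t)-H(g-1,t)$ is $-1$ or $+1$ according as the entry at position $g$ at time $t$ is small or large.

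By (R2), $h$ grows by at least $2\delta\ell-2\sqrt{\lambda\ell}-6\lambda\ge2$ over any interval of length $\ell\in[K,2K]$. Hence
\begin{equation}\label{eq:drift}
h(g')\ge h(g)+2\qquad\text{whenever } g'\ge g+K.
\end{equation}

Let $p$ be a jam at time $t+1$. We give it a \emph{parent}, which is a jam at time $t$. Consider the fall that contains the position $p$ at time $t$.
\begin{itemize}
\item Suppose that this fall has only small entries. The entry just before it is then small too, so $p-1$ is a jam at time $t$. We take it as the parent, and say that the jam makes a \emph{forward step}. Here $H(p,t+1)=H(p,t)+1=H(p-1,t)$.
\item Suppose that this fall has a large entry. After reversal it ends with a large entry, while the positions $p$ and $p+1$ hold small ones. So it occupies $p,p+1,p+2$, and the flip is $\xl\xs\xs\to\xs\xs\xl$. We take $p+1$ as the parent, and say that the jam makes a \emph{backward step}. Here $H(p,t+1)=H(p,t)-1=H(p+1,t)$.
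\end{itemize}
In the second case $p+2$ is not a jam at time $t+1$. Thus distinct jams have distinct parents. Following the parents, each jam $p_t$ at time $t$ gets a \emph{trajectory} $p_0,\dots,p_t$, along which the height is constant. In particular, once there are no $\theta$-jams, none appear later.

\begin{proposition}\label{prop:traj}
Every trajectory $p_0,\dots,p_t$ has the following properties.
\begin{enumerate}[(a)]
\item No two consecutive steps are backward, $p_t<p_0+K$, and $J_\theta(p_t,t)\le K$.
\item $p_r-1\le p_{r'}\le p_r+K$ for $0\le r\le r'\le t$.
\item A large entry that starts to the right of the jam stays to its right.
\end{enumerate}
Moreover:
\begin{enumerate}[(a),resume]
\item No small entry ever gets $K$ or more places to the right of its origin.
\end{enumerate}
\end{proposition}

\begin{proof}
(a), (b) A backward step from $q$ requires both $q-1$ and $q$ to be descents. By Observation~\ref{obs:basic}(b), it cannot be followed by another one, so $p_{r'}\ge p_r-1$. By~\eqref{eq:lag} we have $h(p_0)=H(p_r,r)\ge h(p_r)-1$, and then~\eqref{eq:drift} gives $p_r<p_0+K$ for all $r$. This yields (b), and also $J_\theta(p_t,t)=h(p_0)-h(p_t)\le K$.

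(c) In a backward step, the only entry that passes the jam to the left is the last entry of the fall, which is small. In a forward step from $q$ to $q+1$, such an entry either was at position $q+1$, or crosses the gap $q+1$ and is smaller than the entry at position $q+1$. In both cases it is small.

(d) Let $i$ be the origin, and let $g$ maximize $h$ among the gaps less than $i+K$. By~\eqref{eq:drift}, $g$ exists and $g\ge i$. Suppose that a small entry crosses $g$ to the right in the step that starts at time $t$. It is the first entry of its fall, so $g$ is both a descent and a jam at time $t$. The trajectory of this jam starts at some $p_0\le g+1$, and $h(p_0)=H(g,t)\ge h(g)$ by~\eqref{eq:lag}. Then $h(p_0-1)=h(p_0)+1>h(g)$, contrary to the choice of $g$.
\end{proof}

\subsection{Passing many jams}

A small entry can pass a jam in two ways. It can jump over another small entry, or the jam can advance. The second way is available only $O(K)$ times for each jam, and this gives our main tool.

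\begin{proposition}\label{prop:pass}
Let $0\le\theta'<\theta$ and $u\le y<v$. Let $\cG$ be a set of $\theta$-jams at time $t$, all in $[u,y]$. Suppose that at least $4K$ entries with origin in $(y+1,v]$ and value in $[\theta',\theta)$ lie to the left of all these jams at time $t$. Then
\[
|\cG|\le 2\,Q\bigl((u-2K,v],[\theta',\theta)\bigr).
\]
\end{proposition}

\begin{proof}
Let $\cA$ be the set of these entries, and write $Q$ for the count in the statement. By Proposition~\ref{prop:traj}(b), every entry of $\cA$ starts to the right of every jam of $\cG$. For each pair in $\cA\times\cG$, consider the \emph{first} step in which the entry gets to the left of the jam. Call a forward step a \emph{return} if it directly follows a backward step, and an \emph{advance} otherwise.

\emph{Returns.} Just before a return from $q$ to $q+1$, a fall on $q,q+1,q+2$ was reversed. So the gap $q+1$ is not crossed during the return, and only the entry at position $q+1$ passes the jam. This entry was the middle of that fall, so it was on the left of the jam one step earlier. Thus returns account for no pair.

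\emph{Advances.} Every backward step, except possibly a final one, is followed by a return. Since $p_t<p_0+K$, a trajectory has at most $K$ advances. In an advance from $q$ to $q+1$, at most two entries pass the jam to the left: the one at position $q+1$, and one that crosses the gap $q+1$. Thus advances account for at most $2K|\cG|$ pairs.

\emph{Backward steps.} Here the entry $a\in\cA$ is the last entry of a fall $\xl\xs\xs$, and it overtakes the middle entry $b\in(a,\theta)$. The origin of $b$ is to the left of that of $a$, by Observation~\ref{obs:basic}(a). At this moment $b$ is at a position $\ge u-K$, so its origin exceeds $u-2K$; here we use Proposition~\ref{prop:traj}(b) and (d). Hence $b$ is counted by $Q$. Trajectories are disjoint, and $a$ overtakes $b$ only once, so for a fixed $a$ different jams give different entries $b$. Thus backward steps account for at most $|\cA|\,Q$ pairs.

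Altogether $|\cA||\cG|\le2K|\cG|+|\cA|\,Q$, and the claim follows from $|\cA|\ge4K$.
\end{proof}

\section{The disappearance of jams}\label{sec:vanish}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:jams}
W.o.p., for every $1\le t\le n$ there are no $\theta$-jams and no $\theta$-cojams at time $t$, where $\theta=\frac12-\lambda^5t^{-1/5}$.
\end{theorem}

We need two propositions. The first one extends a clear interval at the price of a small loss in level. The second one gains more than the first one loses.

\subsection{Clear intervals grow}

Put $C_0=10^9$.

\begin{proposition}\label{prop:sweep}
Suppose that $(z-\ell,z]$ is $\theta$-clear from time $t$, and let $\ell\le\Lambda\le n$. Then $(z-\Lambda,z]$ is $(\theta-C_0K/\ell)$-clear from time $t+C_0\Lambda$.
\end{proposition}

\begin{proof}
Put $y=z-\ell$, $e=\lceil\ell/1000\rceil$, $\kappa=10^5K/\ell$, and $\theta'=\theta-\kappa$.

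\smallskip
\textbf{Claim:} \emph{The interval $(y-e,z]$ is $\theta'$-clear from time $t+8\ell$.}
\smallskip

The proposition follows by repeating the claim until the length reaches $\Lambda$. The length grows by a factor of at least $1.001$ each time. So the total loss in level is at most $1001\cdot10^5K/\ell$, and the total time is at most $8008\Lambda$.

To prove the claim we may assume $\theta'>0$, and then $200K\le e\le\ell/999$. Consider two sets of entries:
\begin{itemize}
\item $\cA$: origin in $(y+1,y+e+1]$ and value in $[\theta',\theta'+\kappa/2)$;
\item $\cB$: origin in $(y+e+1,z-K]$ and value in $[\theta'+\kappa/2,\theta)$.
\end{itemize}
By (R2), $|\cA|\ge4K$ and $|\cB|\ge\ell\kappa/5$. By Observation~\ref{obs:basic}(a), all of $\cA$ stays to the left of all of $\cB$.

Suppose that the claim fails. Then there is a $\theta'$-jam in $(y-e,y]$ at some time $\ge t+8\ell$, and its trajectory lies in $(y-e-K,y+1]$. Apply Proposition~\ref{prop:traj}(c) at level $\theta'$ and (d) at level $\theta$. They show that, up to time $t+8\ell$, the entries of $\cB$ stay at positions in $(y-e-K+1,z)$. This interval is shorter than $2\ell$.

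Call an entry of $\cB$ \emph{blocked} when it is next to a $\theta$-jam. An entry that is not blocked has two larger neighbours, so it moves left. A blocked entry moves right by at most $2$. If an entry is blocked at $f$ of the times $t,\dots,t+8\ell-1$, then $2f-(8\ell-f)\ge-2\ell$, so $f\ge2\ell$. Hence at one of these times at least a quarter of $\cB$ is blocked.

Let $\cG$ be the set of $\theta$-jams next to the blocked entries at that time. Then $|\cG|\ge|\cB|/8\ge\ell\kappa/40$. These jams lie in $[y-e-K,y]$, because $(y,z]$ is $\theta$-clear, and all of $\cA$ lies to their left. Proposition~\ref{prop:pass} and (R2) now give
\[
\frac{\ell\kappa}{40}\le|\cG|\le4(2e+3K+1)\kappa\le12e\kappa\le\frac{12\,\ell\kappa}{999},
\]
which is false.
\end{proof}

\subsection{Fluctuations raise the level}\label{sec:gain}

Define
\begin{equation}\label{eq:param}
M=\lambda^2K,\qquad L=\lambda M^2,\qquad \eta=\frac{\lambda K}{L}=\frac1{\lambda^4K},\qquad \tau=12C_0L,
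\end{equation}
and assume that $11L\le n$. Note that $C_0K/L\le\eta/20$ and $\eta\le\delta/2$. Let $W_i$ be the interval of gaps $[5iL,5(i+1)L]$. The reflection $g\mapsto5L-g$ preserves $W_0$ and $[2L,3L]$, and it exchanges $W_{-1}$ with $W_1$.

\begin{proposition}\label{prop:gain}
Let $\alpha,\beta\in[1/5,1/2-3\delta]$. Suppose that $W_0$ is $\alpha$-clear and $\beta$-coclear from time $s$. Then $W_{-1}$ is $(\alpha+\eta)$-clear from time $s+\tau$, or $W_1$ is $(\beta+\eta)$-coclear from time $s+\tau$.
\end{proposition}

\begin{proof}
Suppose that both conclusions fail. Put
\[
t=s+6L,\qquad \alpha'=\alpha+\eta+C_0K/L,\qquad \beta'=\beta+\eta+C_0K/L.
\]
Call an entry \emph{low} if it is less than $\alpha'$, and \emph{high} if it is greater than $1-\beta'$. Let $F^*(g,r)$ be the net number of high entries that cross $g$ to the right between the times $0$ and $r$. We shall see that low and high entries both flow at almost the maximal rate, and that this contradicts (R3).

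\medskip
\textbf{Claim 1:} \emph{For $y\in[2L,3L]$ and $r\le t$, both $F_{\alpha'}(y,r)$ and $F^*(y,r)$ equal $r/2+O(\lambda K)$.}
\smallskip

By symmetry and~\eqref{eq:lag}, it suffices to show that $J_{\alpha'}(y,r)\le O(\lambda K)$. For $k\ge0$ put
\[
\ell_k=\lceil L/2^k\rceil,\qquad \theta_k=\alpha+\eta+2^kC_0K/L,\qquad z_k=y+K+\ell_k+1.
\]
Thus $\theta_0=\alpha'$. Let $k^*=O(\log n)$ be the largest $k$ with $\theta_k\le1/2-\delta$.

For $k\le k^*$, the interval $(y+K,y+K+\ell_k]$ is not $\theta_k$-clear from time $t$. Otherwise, Proposition~\ref{prop:sweep} with $\Lambda=11L$ would make $W_{-1}$ $(\alpha+\eta)$-clear from time $s+\tau$. So some $\theta_k$-jam has a trajectory that stays in $(y,z_k]$ at all times up to $t$. By Proposition~\ref{prop:traj}(c), no entry with value $\ge\theta_k$ and origin $>z_k$ crosses $y$ during this period. For $k<k^*$ we therefore get from (R2)
\begin{equation}\label{eq:telescope}
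J_{\theta_k}(y,r)-J_{\theta_{k+1}}(y,r)\le2\,Q\bigl((y,z_k],[\theta_k,\theta_{k+1})\bigr)=O(K).
\end{equation}

Now work at the level $\theta=\theta_{k^*}$. The maximality of $k^*$ gives
\[
2^{k^*+1}C_0K/L>\tfrac12-\delta-\alpha-\eta\ge\tfrac14(1-2\alpha),
\]
so $z_{k^*}-y=O(K/(1-2\alpha))=O(K/\delta)$. Let $z\le z_{k^*}$ be the first jam to the right of $y$ at time $r$. No two adjacent entries in $(y,z]$ are both small, so $H(y,r)\le H(z,r)+1$. By Proposition~\ref{prop:traj}(a) and (R2),
\begin{align*}
J_\theta(y,r)&\le J_\theta(z,r)+1+h(z)-h(y)\\
&\le K+1+(1-2\alpha)(z-y)+2\sqrt{\lambda(z-y)}+6\lambda=O(K).
\end{align*}
Adding the inequalities~\eqref{eq:telescope} proves Claim 1.

\medskip
\textbf{Claim 2:} \emph{At every time $r\ge s+5L$, the interval $[2L,3L]$ contains $O(\lambda K)$ $\alpha'$-jams and $O(\lambda K)$ $\beta'$-cojams.}
\smallskip

By (R2), at least $4K$ entries have origin in $(3L+1,4L]$ and value in $[\alpha-\eta,\alpha)$. By Proposition~\ref{prop:traj}(d), their positions never exceed $5L$. From time $s$ on there is no $\alpha$-jam in $W_0$. So each of them moves left as long as its position is positive, and none can cross the gap $0$ to the right. At time $r$ they are all at positions $\le0$. Proposition~\ref{prop:pass} bounds the number of $\alpha'$-jams in $[2L,3L]$ by
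\[
2\,Q\bigl((2L-2K,4L],[\alpha-\eta,\alpha')\bigr)=O(\eta L)=O(\lambda K).
\]
The bound for cojams follows by symmetry.

\medskip
\textbf{The contradiction.} By (R3), there is an interval $I=(u,v]\subseteq(2L,3L]$ in which the numbers of low and of high entries at time $0$ differ by at least $M/2$. By symmetry we may assume that the low entries are in excess. Let $a_r$ and $b_r$ be the numbers of low and of high entries in $I$ at time $r$. Claim 1, applied at $u$ and at $v$, gives $a_r-b_r\ge M/2-O(\lambda K)$ for $r\le t$.

Let $s+5L\le r<t$. Let $d_r$ be the number of descents in $[u,v)$ at time $r$, and put
\[
f_r=\sum_{u\le g<v}\bigl(F^*(g,r+1)-F^*(g,r)\bigr).
\]
Then $f_r$ is at most the number of these descents whose fall contains a high entry.

By Claim 2, at least $a_r-O(\lambda K)$ low entries in $I$ have a left neighbour that is not low. The gaps just to their left are descents in distinct falls, and at most $b_r+2$ of these falls contain a high entry. Therefore
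\[
d_r\ge f_r+a_r-b_r-O(\lambda K)\ge f_r+M/2-O(\lambda K).
\]
Sum over the $L$ values of $r$. Observation~\ref{obs:basic}(b) gives $\sum d_r\le|I|(L+1)/2$, and Claim 1 gives $\sum f_r\ge|I|(L/2-O(\lambda K))$. Since $|I|\le L$, we obtain $M=O(\lambda K)$. This contradicts $M=\lambda^2K$.
\end{proof}

\subsection{Iterating the gain}

\begin{proof}[Proof of Theorem~\ref{thm:jams}]
Put $\Delta_j=\frac3{10}\lambda^{-j}$ and $t_j=\lambda^{5j+19}$. Let $\varepsilon=\PP(x\text{ is not regular})+n(4/5)^\lambda$, which is $O(n^{-c})$ for every $c$. We prove by induction that, whenever $t_j\le n$,
\begin{equation}\label{eq:induction}
\PP\bigl(\text{there is a $(\tfrac12-\Delta_j)$-jam at time $t_j$}\bigr)\le\varepsilon.
\end{equation}
This implies the theorem. Indeed, the statement is empty for $t<t_0$, and for $t_j\le t<t_{j+1}$ we have $\Delta_j\le\lambda^5t^{-1/5}$. Cojams are covered by the mirror image.

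\medskip
[\emph{The case $j=0$.}] Let $x$ be regular and take $\delta=1/4$. If $p$ is a $\frac15$-jam at time $t_0$, then $F_{1/5}(p,t_0)\ge(t_0-16\lambda^2)/2$ by Proposition~\ref{prop:traj}(a). But entries move at most two places per step, so
\[
F_{1/5}(p,t_0)\le Q\bigl((p,p+2t_0],[0,\tfrac15)\bigr)\le\tfrac25t_0+\sqrt{\lambda t_0}+3\lambda.
\]
These bounds are incompatible. Hence a regular sequence has no $\frac15$-jams, and no $\frac15$-cojams, from time $t_0$ on.

\medskip
[\emph{From $j$ to $j+1$: one clear interval.}] Assume~\eqref{eq:induction} for $j$, and let $t_{j+1}\le n$. Take $\delta=\Delta_{j+1}/4$. The parameters in~\eqref{eq:param} satisfy
\[
K=\Theta(\lambda^{2j+4}),\qquad L=\Theta(\lambda^{4j+13}),\qquad \eta=\Theta(\lambda^{-2j-8}),
\]
so $11L\le n$. For regular $x$, let $A_i(t)$ be the largest $\theta\le1/2-\delta$ such that $W_i$ is $\theta$-clear from time $t$. Define $B_i(t)$ in the same way with ``coclear''. If $x$ is not regular, set both equal to $1/2-\delta$. These variables are non-decreasing in $t$, and they are at least $1/5$ for $t\ge t_0$. For fixed $t$ they all have the same distribution.

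Let $t\ge t_j$, and let $\chi_t$ be the indicator of the event that $A_0(t)$ and $B_0(t)$ are both at most $1/2-3\delta$. Proposition~\ref{prop:sweep} and its mirror image give $A_{-1}(t+\tau)\ge A_0(t)-\eta/20$ and $B_1(t+\tau)\ge B_0(t)-\eta/20$. Together with Proposition~\ref{prop:gain}, this yields
\begin{equation}\label{eq:potential}
A_{-1}(t+\tau)+B_1(t+\tau)\ge A_0(t)+B_0(t)-\eta/10+\eta\chi_t.
\end{equation}
Put $k=\lceil11\Delta_j/\eta\rceil$ and $s=t_j+k\tau=O(\lambda^{5j+21})$. We claim that
\begin{equation}\label{eq:quarter}
\PP\bigl(A_0(s)>\tfrac12-3\delta\bigr)>\tfrac14.
\end{equation}
Otherwise $\EE\chi_t\ge1/2$ for all $t_j\le t\le s$, and~\eqref{eq:potential} gives $\EE A_0(t+\tau)\ge\EE A_0(t)+\eta/5$. By~\eqref{eq:induction}, $\EE A_0(t_j)\ge1/2-\Delta_j-\varepsilon\ge1/2-2\Delta_j$. After $k$ steps we would have $\EE A_0(s)>1/2$, which is impossible.

\medskip
[\emph{From $j$ to $j+1$: all gaps.}] Run flip-sort on the finite word $(x_i)_{-3s<i\le3s}$, and let $\mathcal E$ be the event that it has no $(1/2-3\delta)$-jam in $W_0$ at time $s$. For regular $x$, Observation~\ref{obs:local} shows that $\mathcal E$ is equivalent to the same event for the periodic process. So $\PP(\mathcal E)\ge1/5$ by~\eqref{eq:quarter}.

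Fix a gap $g$. The translates of $\mathcal E$ by $g+6si$, for $1\le i\le\lambda$, are independent, since $7\lambda s\le t_{j+1}\le n$. Thus, with probability at least $1-\varepsilon$, the sequence $x$ is regular and for every $g$ one of these translates occurs.

Suppose that the translate by $y=g+6si$ occurs. By Proposition~\ref{prop:traj}(b), the interval $(y+L,y+2L]$ is then $(1/2-3\delta)$-clear from time $s$. Apply Proposition~\ref{prop:sweep} with $\Lambda=7\lambda s$. It shows that $g$ is $(1/2-4\delta)$-clear from time $s+7C_0\lambda s\le t_{j+1}$. This proves~\eqref{eq:induction} for $j+1$.
\end{proof}

\section{The average case of flip-sort}\label{sec:average}

\subsection{Odd runs and the speed of the entries}

We return to the finite permutation $\pi$. A \emph{path} is a sequence of positions $q_0,q_1,\dots$ such that $q_m$ and $q_{m+1}$ lie in the same fall of $T^m(\pi)$ for every $m$. For example, the successive positions of an entry form a path.

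\begin{theorem}\label{thm:speed}
There is an integer $E'=O(\lambda^5n^{4/5})$ such that, w.o.p., every path satisfies $q_m\ge q_0-m-E'$ for all $m$.
\end{theorem}

\begin{proof}
Assume that $x$ is regular and that the conclusion of Theorem~\ref{thm:jams} holds. We run flip-sort on the finite word $x_1\ldots x_n$, with the same clock as before.

\medskip
[\emph{First part: there are few odd runs.}] Let $s\ge\lambda$, and let $I\subseteq[10s,n-10s]$ be a non-empty interval of at most $12s$ gaps. We claim that at time $s$ there are $O(\lambda^5s^{4/5})$ runs of odd size bounded by two descents in $I$.

Such a run contains an entry with one smaller and one larger neighbour: its only entry if its size is $1$, and its second entry otherwise. By Observation~\ref{obs:local} and Theorem~\ref{thm:jams}, the value of this entry is within $\lambda^5s^{-1/5}$ of $1/2$. Its origin in the periodic process is within $2s$ of $I$. The claim now follows from (R2).

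\medskip
[\emph{Second part: each place gained requires an odd run.}] Given a path, let $p_t=q_{t+1}$ be its position at time $t$. Then $|p_0-q_0|<\lambda$, and $p_t+t$ decreases by at most $1$ in each step. Suppose that it reaches the value $p_0-R$. We must show that $R=O(\lambda^5n^{4/5})$.

For $1\le i\le R$, let $r_i$ be the first $t$ with $p_{t+1}+t+1=p_0-i$. Then $0\le r_1<\dots<r_R$. At time $r_i$ the path moves two places to the left. So $g_i=p_{r_i}-1$ is a descent at time $r_i$, and
\begin{equation}\label{eq:diag}
g_i+r_i=p_0-i.
\end{equation}

By Observation~\ref{obs:basic}(b), each descent $g$ at time $t+1$ has a \emph{predecessor} among the descents at time $t$: we take $g-1$ if it is a descent, and $g+1$ otherwise. This map is weakly increasing. That is clear for two descents at distance at least $2$; and if both $g$ and $g+1$ are descents at time $t+1$, the predecessor of $g$ must be $g-1$.

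Let $\Gamma_i(t)$, for $t\le r_i$, be the descent at time $t$ obtained from $g_i$ by taking predecessors. By~\eqref{eq:diag},
\[
\Gamma_i(t)+t\equiv p_0-i\pmod 2,\qquad \Gamma_{i+1}(r_i)\le g_{i+1}+r_{i+1}-r_i=g_i-1.
\]
Hence $\Gamma_i(t)-\Gamma_{i+1}(t)$ is positive and odd for all $t\le r_i$. In particular, some run of odd size lies between these two descents. For $s$ and $I$ as in the first part, the indices $i$ with $r_i\ge s$ and $\Gamma_i(s)\in I$ are consecutive, and so
\begin{equation}\label{eq:lines}
\#\{i: r_i\ge s,\ \Gamma_i(s)\in I\}=O(\lambda^5s^{4/5}).
\end{equation}

\medskip
[\emph{Third part: summing over the scales.}] Call $s\in\{\lambda,2\lambda,4\lambda,\dots\}$ \emph{admissible} for $i$ if $s\le r_i$ and $\Gamma_i(s)\in[10s,n-10s]$. If $\lambda$ is not admissible for $i$, then either $r_i<\lambda$, or $\Gamma_i(\lambda)$ is within $10\lambda$ of an end of the word. This happens for $O(\lambda)$ indices.

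For any other $i$, let $s\le n/20$ be its largest admissible value. If $r_i<2s$, then $i\le2s$, and~\eqref{eq:diag} gives $|\Gamma_i(s)-p_0|\le5s$. If $r_i\ge2s$, then $\Gamma_i(2s)$ is within $20s$ of an end, so $\Gamma_i(s)$ is within $21s$ of that end. Thus $\Gamma_i(s)$ lies in one of three intervals which do not depend on $i$, and to which~\eqref{eq:lines} applies. Summing over $s$ gives $R=O(\lambda^5n^{4/5})$.
\end{proof}

\subsection{Bandwidth, cost, and limit shape}

Fix $k$, and let $s_j(m)$ be the position of the $j$th entry $\le k$, counted from the left, in $T^m(\pi)$. The sequences $(s_j(m))_{m\ge0}$ are the $\xs$-paths of~\cite{ABH}, and they are paths in our sense. As in~\cite[Section~4.2]{ABH}, such a path never moves right, and it moves left whenever the entry before it exceeds $k$. With $s_0(m)=0$, this gives $s_j(m+1)\le\max\{s_j(m)-1,\ s_{j-1}(m)+1\}$. By induction on $m$,
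\begin{equation}\label{eq:upper}
s_j(m)\le\max\Bigl\{j,\ \max_{0\le i<j}\bigl(s_{j-i}(0)+2i\bigr)-m\Bigr\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $r=\lceil\sqrt{\lambda n}\,\rceil$.

\smallskip
[\emph{Parts 1 and 2.}] The upper bounds follow from~\eqref{eq:ABH}. Except with probability at most $(1-r/n)^r\le e^{-\lambda}$, one of the last $r$ positions of $\pi$ holds a value $\le r$. By Theorem~\ref{thm:speed}, this entry shows that $\di(T^m(\pi))\ge n-2r-m-E'$. This proves part 1. Part 2 follows, since the identity has bandwidth $0$.

\smallskip
[\emph{Part 3.}] Let $N^*_m$ denote the counts for the reverse-complement of $\pi$. Then
\[
N_m(g,k)=g+k-n+N^*_m(n-g,n-k),\qquad \Phi_\sigma(u,v)=u+v-1+\Phi_\sigma(1-u,1-v).
\]
So we may assume that $k\le n/2$, in which case $n\Phi_{m/n}(g/n,k/n)=\min\{g,k,(g+m)k/n\}$. By Hoeffding's inequality for sampling without replacement~\cite{Hoeffding}, w.o.p.\ we have $|N_0(g,k)-gk/n|\le r$ for all $0\le g,k\le n$. For $g>n$ put $N_0(g,k)=k$.

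Clearly $N_m(g,k)\le\min\{g,k\}$. By Theorem~\ref{thm:speed}, $s_j(m)\le g$ implies $s_j(0)\le g+m+E'$. Hence
\[
N_m(g,k)\le N_0(g+m+E',k)\le(g+m)k/n+E'+r.
\]

Conversely, let $j$ be a positive integer with $j\le\min\{g,k,(g+m)k/n-r\}$. For $0\le i<j$ we have $g+m-2i>0$ and, as $k\le n/2$,
\[
N_0(g+m-2i,k)\ge\min\{k,\ (g+m-2i)k/n-r\}\ge j-i.
\]
This means that $s_{j-i}(0)+2i-m\le g$. Now~\eqref{eq:upper} gives $s_j(m)\le g$, that is, $N_m(g,k)\ge j$.
\end{proof}

\textbf{Remark.} Let $m/n\to\sigma\in(0,1)$. Part 3 says that the rescaled diagram of $T^m(\pi)$ converges to the measure on the unit square with distribution function $\Phi_\sigma$. This measure is symmetric about the centre of the square, and its lower half can be read off from $\partial\Phi_\sigma/\partial v$. At a height $v<\min(1/2,1-\sigma)$, a proportion $\sigma/(1-v)$ of the points lies on the hyperbola
\[
v=\frac{u}{u+\sigma},
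\]
and the rest is spread with density $1$ between this hyperbola and the line $u=1-\sigma$. At heights $1-\sigma<v<1/2$, the mass lies on the diagonal. Thus the two curves seen in~\cite{ABH} are this hyperbola and its image under the central symmetry.

\subsection{The distance from the worst case}

The error term for the cost cannot be made smaller than order $\sqrt n$.

\begin{proposition}\label{prop:sqrt}
Let $r=\lfloor\sqrt n/5\rfloor$. For large $n$, we have $\cost(\pi)\le n-r$ with probability at least $1/2$.
\end{proposition}

\begin{proof}
If $\cost(\pi)>n-r$, then for some $k$ the entries $\le k$ do not fill the first $k$ positions of $T^{n-r}(\pi)$. By symmetry, at the price of a factor $2$ in the probability, we may assume that $k\le n/2$. Apply~\eqref{eq:upper} to $s_k(n-r)>k$. It gives a position $g$ with $a_g\le k$ and
\[
g+k-2N_0(g,k)>n-r.
\]
By Hoeffding's inequality, w.o.p.\ $N_0(g,k)\ge gk/n-k/4$ for all $g$ and all $k\ge2r$. For such $k$ the left-hand side is at most $g(1-2k/n)+3k/2\le n-k/2\le n-r$. So $k<2r$, and then $g>n-3r$. The probability that one of the last $3r$ positions holds a value less than $2r$ is at most $6r^2/n\le6/25$. Hence $\PP(\cost(\pi)>n-r)\le12/25+o(1)$.
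\end{proof}

\section{Conclusion}

To leading order, a random permutation is a worst case of flip-sort, both for the cost and for the bandwidth at every stage, and its iterates follow the explicit shape $\Phi_\sigma$.

We have not determined the second-order term. Theorem~\ref{thm:main} and Proposition~\ref{prop:sqrt} give, for large $n$ and some positive constants $c$ and $C'$,
\[
c\,n^{1/2}\le n-\EE\,\cost(\pi)\le C'\,n^{4/5}\log^{10}n.
\]
Ignoring logarithms, the exponent $4/5$ arises as follows. A jam at level $1/2-\delta$ can move about $\delta^{-2}$ places, and the fluctuations of the input reach this size on intervals of length $\delta^{-4}$. So our argument raises the level by $\delta^2$ in time $\delta^{-4}$, and it halves $\delta$ in time $\delta^{-5}$. We do not know whether jams really survive that long. Deciding this is a natural next step towards the exact order of $n-\EE\,\cost(\pi)$.

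\end{document}
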